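# Near-optimal adaptive pooled testing in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give approximation schemes for two adaptive pooled testing problems with arbitrary independent priors. The first is maximizing welfare under a test budget and a pool-size cap. The second is the classical problem of identifying all infected agents with the fewest tests in expectation. The benchmark in both is the unrestricted optimal adaptive policy. The schemes are non-uniform: for each accuracy they use a finite table whose existence follows from compactness. For welfare, a number of rounds depending only on the accuracy suffices. We also give an explicit algorithm showing that static, disjoint pools always achieve 3/5 of the optimal adaptive welfare. Hence neither the factor-two adaptivity bound of Lock et al. nor the factor-two overlap bound of Finster et al. is tight.

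## 1. Introduction

There are $n$ agents. Agent $i$ is infected with probability $p_i$ and healthy with probability $q_i=1-p_i$, independently of the others. A test on a pool of agents is negative exactly when all its members are healthy. Inputs are rational, and $|J|$ is the encoding length of an instance $J$.

**The welfare problem.** Agent $i$ has $q_i>0$ and a utility $u_i\ge0$. The utility is earned once if $i$ is *cleared*, that is, belongs to a negative test. A policy may use $B$ tests, each on at most $G$ agents. Write

$$\mathrm{OPT}_{\rm dyn}\ge \mathrm{OPT}_{\rm stat}\ge \mathrm{OPT}_{\rm no}$$

for the best expected welfare of adaptive policies, static allocations, and static non-overlapping allocations.

**The identification problem.** Here $0<p_i<1$, pools are unrestricted, and every agent's state must be determined without error. Write $T^*$ for the minimum expected number of tests. This is also called generalized group testing.

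### Previous results

Finster et al. [1] proved $\mathrm{OPT}_{\rm stat}\le2\,\mathrm{OPT}_{\rm no}$ and left tightness open. They showed that neither static problem has an FPTAS unless P = NP. They gave a polynomial-time $(5+\delta)$-approximation to $\mathrm{OPT}_{\rm no}$, and an $(e+1+\delta)$-approximation to $\mathrm{OPT}_{\rm stat}$ in time exponential in $G$.

Lock et al. [2] proved $\mathrm{OPT}_{\rm dyn}\le2\,\mathrm{OPT}_{\rm stat}$, and hence $\mathrm{OPT}_{\rm dyn}\le4\,\mathrm{OPT}_{\rm no}$. They named the tightness of their factor two as the principal open problem. They also showed that the adaptive problem is NP-hard, and obtained approximation ratio $2(e+1)\approx7.44$ given an exact single-test oracle.

Optimal identification goes back to Sobel and Groll [3]. No polynomial-time optimal algorithm is known, even for equal priors. The general guarantees [4, 5, 6] are stated in terms of the entropy $H$ and the mean number of infections $\mu$. The best is $H+3\mu+1$, due to Doger and Ulukus [6]. This certifies a ratio near one only when $\mu+1$ is small compared with $H$.

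### New results

Below, $c$ is an absolute constant.

**Theorem 1 (welfare).** Let $\mathcal C$ be the class of all adaptive policies, of policies with at most $r$ rounds ($r=1$ is static), or of static non-overlapping allocations. For every $\varepsilon>0$ there are a constant $K$ and a deterministic algorithm that, in time $K|J|^c$, outputs a policy in $\mathcal C$ with at least $1-\varepsilon$ times the optimal welfare in $\mathcal C$. The policy runs separately on disjoint blocks of agents and uses at most $K$ tests per block.

Both $B$ and $G$ are part of the input. Since the blocks can run in parallel, $K$ rounds recover a $1-\varepsilon$ fraction of the fully adaptive optimum on every instance.

**Theorem 2 (identification).** For every $\varepsilon>0$ there are a constant $K$ and a randomized testing algorithm that runs in time $K|J|^c$, never errs, and uses at most $(1+\varepsilon)T^*$ tests in expectation. (A biased coin flip counts as one step.)

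**Theorem 3 (adaptivity gap).** On every welfare instance,

$$\mathrm{OPT}_{\rm dyn}\le\tfrac53\,\mathrm{OPT}_{\rm no}.$$

For $B\ge2$, an explicit polynomial-time algorithm finds a static non-overlapping allocation of welfare at least $\frac35\mathrm{OPT}_{\rm dyn}$.

Theorems 1 and 2 give one algorithm for each $\varepsilon$. **The proofs give no computable bound on $K$, and no procedure for constructing the algorithm from $\varepsilon$.** They do have a uniform consequence.

**Corollary 4.** For each of these problems there is a single explicit polynomial-time algorithm, randomized in the case of identification, whose worst-case approximation ratio on $n$ agents tends to $1$ as $n\to\infty$.

### Method

Positive tests can create an arbitrary web of posterior dependencies, and we do not try to describe optimal policies. We show instead that finitely many instances suffice as models: every instance can be served almost optimally by imitating optimal policies of these models.

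For identification with one fixed common prior, this follows from subadditivity. The difficulty is uniformity, since risks and utilities span unboundedly many scales and useful pools can be arbitrarily large. For welfare, we use bundles of small agents to simulate larger ones exactly. For identification, we treat the location of a rare infection as a supply of fair bits on which arbitrary queries can be made.

The compactness step is in the spirit of Alon's argument for bounded-degree graphs (see [7]). The removal of one band of scales is the usual shifting technique.

## 2. Two lemmas on welfare

For a set $S$, put $q(S)=\prod_{i\in S}q_i$ and $m(S)=q(S)\sum_{i\in S}u_i$. Put $m_i=q_iu_i$. For a policy, let

$$\rho_i=\Pr(i\text{ is cleared})/q_i\in[0,1].$$

The policy's welfare is $m\cdot\rho$. Private randomness never helps, because the coins can be fixed. Our algorithms may assume that their input has $B\le n$, since otherwise individual testing is optimal.

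The first lemma is a weighted form of the posterior-domination bound in [2].

**Lemma 5.** For every policy and all weights $\varphi_i\ge0$,

$$\sum_i\varphi_i\rho_i\le B\max_{|S|\le G}\sum_{i\in S}\varphi_i\,q(S\setminus i).$$

*Proof.* Fix a history, and let $S$ be the set of uncleared members of the next pool. Once the cleared agents are fixed to be healthy, the history is a decreasing event in the remaining health indicators. Harris's inequality [8] says that increasing and decreasing events are negatively correlated under a product measure. So the test is negative with conditional probability at most $q(S)$. It therefore contributes at most $q(S)\sum_{i\in S}\varphi_i/q_i$. Sum over the $B$ steps. ∎

The sum $\sum_{i\in S}p_iq(S\setminus i)$ is the probability of exactly one infection in $S$. Taking $\varphi_i=p_i$ and then $\varphi_i=1$ gives

$$p\cdot\rho\le B,\qquad \sum_i\rho_i\le BG.\tag{1}$$

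**Lemma 6 (rounding).** Let $b\ge1$ be an integer, and let $y\in[0,1]^n$ satisfy $\sum_i y_i\le bG$. In polynomial time one can find at most $b$ disjoint feasible pools with total welfare at least

$$(m\cdot y)\,e^{-p\cdot y/b}.$$

*Proof.* The multilinear function

$$g(x)=\sum_i m_ix_i\prod_{j\ne i}(1-p_jx_j)$$

equals $m(S)$ at the indicator vector of $S$. Put $z=y/b$ and $x_i=z_i/(1+p_iz_i)$. Then

$$g(x)=\frac{m\cdot z}{\prod_j(1+p_jz_j)}\ge(m\cdot z)e^{-p\cdot z}.$$

The vectors $x^1=\dots=x^b=x$ satisfy $\sum_t x_i^t\le1$ for each agent $i$ and $\sum_i x^t_i\le G$ for each pool $t$. It suffices to make them integral, keeping these constraints, without decreasing $\sum_t g(x^t)$. We use pipage rounding [9] together with a deletion step.

If some fractional entry has a nonpositive partial derivative, set it to zero.

Otherwise, consider two fractional entries $i,j$ of one pool. Let $\Pi=\prod_{k\ne i,j}(1-p_kx_k)$, and let $g_0$ be the value of $g$ with both entries set to zero. Then

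$$0<\partial_i g=(1-p_jx_j)(\Pi m_i-p_ig_0)-\Pi m_jp_ix_j,$$

so $\Pi m_i>p_ig_0$. Consequently

$$\partial_i\partial_jg=-p_j(\Pi m_i-p_ig_0)-\Pi m_jp_i\le0.$$

This mixed derivative does not depend on $x_i$ or $x_j$. So $g$ is convex on the line that increases one of these entries and decreases the other at the same rate.

Form the bipartite agent–pool graph of fractional entries. Take a cycle, or a maximal path if there is no cycle. Alternately add and subtract $\theta$ along it, with $\theta$ ranging over the interval that keeps all entries in $[0,1]$. Sums at interior vertices do not change. An endpoint of the path has one fractional entry and an integer capacity, so its constraint also survives.

The objective is convex in $\theta$, so moving to one end of the interval does not decrease it. Every step makes another entry integral, and no step introduces a new denominator. ∎

## 3. Proof of Theorem 3

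If $B=1$, the three optima coincide. If $G=1$, then (1) shows that testing the $B$ agents with largest $m_i$ is optimal. Assume $B,G\ge2$.

**A linear relaxation.** Call $i$ *risky* if $p_i>1/2$, and *safe* otherwise. Put

$$R=\sum_{i\text{ risky}}\rho_i,\qquad L=\sum_{i\text{ safe}}p_i\rho_i,\qquad N=\frac1G\sum_{i\text{ safe}}\rho_i.$$

We claim that every policy satisfies

$$R+2L\le B,\qquad R+L+2N\le2B.\tag{2}$$

By Lemma 5 it is enough to check (2) with $B=1$ for the vector $\rho_i=q(S\setminus i)$ supported on a pool $S$. Let $Q$ and $P$ be the probabilities that the safe part $S'$ of $S$ has no infection and exactly one infection. Then $P+Q\le1$. Also $P\le1/2$, because an odd number of infections has probability $\frac12\bigl(1-\prod_{i\in S'}(1-2p_i)\bigr)$. Finally,

$$\sum_{i\in S'}q(S'\setminus i)=|S'|Q+P\le G(Q+P/2).$$

- If $S$ has no risky member, then $R=0$, $L=P$ and $N\le Q+P/2$.
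- If $S$ has $k\ge1$ risky members, then $R\le k2^{1-k}Q\le Q$, $L\le P/2$ and $N\le Q/2+P/4$.

In both cases (2) holds.

Now let $\rho\in[0,1]^n$ maximize $m\cdot\rho$ subject to (2). This linear program has value at least $\mathrm{OPT}_{\rm dyn}$. We recover $3/5$ of its risky part and $3/5$ of its safe part.

**Pools for the safe agents.** Put $W=3B/2-R$. We claim that $b\ge1$ disjoint pools recover at least the fraction

$$F(b)=\min\{e^{-L/b},\,b/W\}$$

of the safe part. Set $F(0)=0$.

Let $D=B-R/2-L/2$. By (2), $D>0$, $D\ge N$ and $D\ge3L/2$. If $b\ge D$, apply Lemma 6 to $\rho$ restricted to the safe agents. This gives the fraction $e^{-L/b}$.

If $b<D$, apply it to $b/D$ times that vector. This gives the fraction $b/(De^{L/D})$. Since $e^x\le1+3x/2$ on $[0,2/3]$,

$$De^{L/D}\le D+3L/2=B-R/2+L\le W,$$

which proves the claim.

**Dividing the budget.** Put

$$\beta=B-\tfrac35R,\qquad s=\lceil\beta\rceil,\qquad \gamma=s-\beta,\qquad\alpha=1-\gamma.$$

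Give the safe agents $s$ tests with probability $\alpha$, and $s-1$ tests with probability $\gamma$. Use the remaining tests individually on the risky agents with largest $m_i$.

The number of remaining tests has mean $3R/5$ and is one of the two neighbouring integers. Their expected welfare is therefore the maximum of $m\cdot z$ over vectors $z\in[0,1]^n$ supported on risky agents with $\sum_i z_i\le3R/5$. This is at least $3/5$ of the risky part.

It remains to prove

$$\alpha F(s)+\gamma F(s-1)\ge3/5.\tag{3}$$

The better of the two allocations then proves the theorem.

*Case $s=1$.* Since $\beta\ge2B/5$, we have $B=2$, $\alpha=\beta\ge4/5$ and $R\ge5/3$. Thus $L\le1/6$ and $W\le4/3$. So $F(1)\ge3/4$, and (3) holds.

*Case $s\ge2$.* From $B\ge s$ we get $R\ge5\gamma/3$. Hence

$$L\le\frac\beta2-\frac R5\le\frac s2-\frac{5\gamma}6,\qquad W=\frac{3\beta}2-\frac R{10}\le\frac{3s}2-\frac{5\gamma}3.$$

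Inequality (3) follows by averaging the two bounds

$$F(s)\ge0.6+0.58\gamma/s,\qquad F(s-1)\ge0.6-0.58\alpha/s.\tag{4}$$

To prove them, we use $e^{z-1/2}\ge0.6+0.696z$ for all real $z$. This holds because the tangent of slope $0.696$ has intercept $0.6002\ldots$.

For the first bound, $z=5\gamma/(6s)$ handles the exponential term, and $s/W\ge\frac23(1+\gamma/s)$ handles the other.

For the exponential term in the second bound, when $s\ge3$ take $z=(1/3-5\alpha/6)/(s-1)$. Then

$$e^{-L/(s-1)}\ge0.6+\frac{0.232-0.58\alpha}{s-1}\ge0.6-\frac{0.58\alpha}s,$$

because $0.58\alpha/s\le0.232$. When $s=2$, use $e^{-L}\ge e^{-1}(1+5\gamma/6)\ge0.31+0.29\gamma$. For the remaining term,

$$W\Bigl(0.6-\frac{0.58\alpha}s\Bigr)\le0.9s-1+0.13\alpha+\frac{29\alpha\gamma}{30s}\le s-1,$$

because $0.13\alpha+\frac{29}{60}\alpha(1-\alpha)<0.195<0.1s$. This proves (4). ∎

## 4. Proof of Theorem 1

Fix $\mathcal C$, and write $\mathrm{OPT}$ for its optimum. Take $\varepsilon\le1/100$ with $1/\varepsilon$ an integer. Each class is closed under running policies in parallel on disjoint sets of agents, and under the two simulations below.

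### 4.1 Simulation

Deleted agents can be replaced by private coins. So if $\rho$ comes from a policy in $\mathcal C$ for $J$, and $A$ is any set of agents, then

$$\sum_{i\notin A}m_i\rho_i\le \mathrm{OPT}(J-A)\le \mathrm{OPT}(J).\tag{5}$$

Small errors in the priors could accumulate over a long adaptive run. The next lemma avoids this by reproducing the intended prior exactly.

**Lemma 7.** Let $J'$ have budget $B'$ and cap $G'$, and let $\rho'$ come from a policy in $\mathcal C$ for $J'$. Let $0<a<1$. Suppose the agents $y$ of $J'$ are assigned disjoint nonempty *bundles* $C_y$ of agents of $J$ with

$$|C_y|/G\le1/G',\qquad a\,q(C_y)\le q_y,\qquad a\,(1-q(C_y))\le p_y.\tag{6}$$

Then some policy in $\mathcal C$ for $J$ uses at most $B'$ tests, each on a union of bundles, and has welfare at least $a\sum_y\rho'_y\,m(C_y)$.

*Proof.* Independently make each $y$ *active* with probability $a$. Declare an active $y$ healthy exactly when all of $C_y$ is healthy. Declare an inactive $y$ healthy with probability $(q_y-a\,q(C_y))/(1-a)$, using a private coin. This number lies in $[0,1]$ by (6). The declared states have exactly the prior of $J'$.

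Run the policy on the declared states. To answer a test, test the union of the bundles of its active members, and combine the outcome with the known states of its inactive members. This union has at most $G$ agents.

Condition on any declared profile in which $y$ is healthy. Then $y$ is active with probability $a\,q(C_y)/q_y$. So $y$ is both cleared and active with probability $a\,q(C_y)\rho'_y$, and in that event all of $C_y$ is cleared. Fix the best outcome of the coins. ∎

### 4.2 A finite library

Fix an integer $M\ge1$. Call an instance *$M$-bounded* if $\mathrm{OPT}\le B$ and every $m_i\le M$. Define the *weight* of agent $i$ to be

$$w_i=p_i+m_i+1/G\le M+2.$$

By (1), every policy in $\mathcal C$ for such an instance satisfies

$$w\cdot\rho\le3B.\tag{7}$$

The four *parameters* of $i$ are $q_i$, $w_i$, $p_i/w_i$ and $1/(Gw_i)$.

Fix a rational threshold $0<\delta\le\varepsilon$. Classify a parameter $z$ as *zero* if $z=0$, as *tiny* if $0<z<\delta$, and by $\lfloor\log_{1+\varepsilon}z\rfloor$ otherwise. The *type* of $i$ consists of the classes of its four parameters and the integer $\lfloor m_i/(\varepsilon w_i)\rfloor$. The number $d$ of types is finite.

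A type is *dust* if its weight is tiny. The *supply* $\sigma_\tau$ of a type $\tau$ is the total weight of its agents if $\tau$ is dust, and the number of its agents otherwise.

Put $\eta=\varepsilon^2/(dM)$. An instance is *clean* if every nonzero supply is at least $\eta B/\varepsilon$. Give each clean $M$-bounded instance the *label*

$$\Bigl(\min\{G,\lfloor1/\delta\rfloor+1\},\ \min\{B,M+1\},\ \lfloor \mathrm{OPT}/(\varepsilon B)\rfloor\Bigr)$$

and the vector $\bigl(\lfloor\sigma_\tau/(\eta B)\rfloor\bigr)_\tau\in\mathbb N^d$.

There are finitely many labels. Dickson's lemma [10] says that every subset of $\mathbb N^d$ has finitely many coordinatewise minimal elements. For each label, and each minimal vector occurring with that label, choose one instance. These instances form a finite *library* $\mathcal L(\delta)$.

Every clean $M$-bounded $J$ thus has a *model* $J'\in\mathcal L(\delta)$ with the same label and a coordinatewise no larger vector. Write $B',G',\sigma'$ for the data of $J'$. Then $\sigma_\tau/B>\sigma'_\tau/B'-\eta$ for every $\tau$. Since $J'$ is clean and has the same label,

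$$\frac{\sigma_\tau}B\ge(1-\varepsilon)\frac{\sigma'_\tau}{B'},\qquad \frac{\mathrm{OPT}(J')}{B'}\ge\frac{\mathrm{OPT}(J)}B-\varepsilon.\tag{8}$$

Define the number of copies of the model to be

$$T=\begin{cases}1,&B\le M,\\ \lfloor(1-\varepsilon)B/B'\rfloor,&B>M.\end{cases}$$

Then

$$\sigma_\tau\ge T\sigma'_\tau\ \text{ for non-dust }\tau,\qquad \sigma_\tau\ge(1-\varepsilon)T\sigma'_\tau\ \text{ for dust }\tau.\tag{9}$$

This follows from (8), except for non-dust types when $B\le M$. In that case $B'=B$ and $\eta B\le1$. So the integers $\sigma_\tau,\sigma'_\tau$ satisfy $\sigma_\tau>\sigma'_\tau-1$, as required.

### 4.3 Imitating the model

**Proposition 8.** For every $M$ there are an integer $B_M\ge M$ and an algorithm, with the running time and block structure of Theorem 1, that does the following on $M$-bounded instances $J$.

- If $B\le M$, it obtains welfare at least $\mathrm{OPT}(J)-17\varepsilon B$ with at most $B$ tests.
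- If $B>B_M$, it obtains welfare at least $\mathrm{OPT}(J)-19\varepsilon B$ with at most $(1-\varepsilon)B$ tests.

*Proof.* **Separating scales.** Put $\delta_0=\varepsilon$. Given $\delta_j$, choose a positive rational $\delta_{j+1}$ smaller than $\varepsilon$ times each of the following finitely many numbers:

- the threshold $\delta_j$;
- every positive parameter of an agent in $\mathcal L(\delta_j)$;
- the reciprocal of every cap in $\mathcal L(\delta_j)$.

Consider the disjoint bands $[\delta_{j+1},\delta_j)$ for $0\le j\le4/\varepsilon$. At most one contains $1/G$, and each agent has parameters in at most four. Fix an optimal policy for $J$. Some band $j$ avoids $1/G$ and has the property that the agents with a parameter in it contribute at most $\varepsilon B$ to this policy's welfare.

Delete those agents, and use the threshold $\delta=\delta_j$. Then delete every type with supply below $\eta B/\varepsilon$. The agents removed in this second step have $\sum m_i\le dM\eta B/\varepsilon=\varepsilon B$.

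The resulting instance $J_1$ is clean and $M$-bounded. Let $J'\in\mathcal L(\delta_j)$ be its model. By (5) and (8),

$$\mathrm{OPT}(J')/B'\ge \mathrm{OPT}(J)/B-3\varepsilon.\tag{10}$$

Suppose $i\in J_1$ and $y\in J'$ have the same type. Corresponding parameters that are not tiny agree within a factor $1+\varepsilon$. A tiny parameter of $i$ is below $\delta_{j+1}$, and so is at most $\varepsilon$ times that of $y$. In all cases, each parameter of $i$ is at most $1+\varepsilon$ times that of $y$. Also $m_i/w_i\ge m_y/w_y-\varepsilon$.

Moreover $G\ge G'$. If $1/G\ge\delta_j$, the labels force $G=G'$. Otherwise $1/G<\delta_{j+1}<1/G'$.

**Building bundles.** We construct $T$ disjoint systems of bundles for $J'$. Each system satisfies (6) with $a=1-2\varepsilon$, and

$$m(C_y)\ge m_y-4\varepsilon w_y.\tag{11}$$

If $y$ is not dust, let $C_y$ consist of one unused agent $i$ of its type. There are enough such agents by (9). We have $q_i\le(1+\varepsilon)q_y$ and $p_i\le(1+\varepsilon)^2p_y$. Together with $G\ge G'$, this gives (6). The bound $w_i\ge(1-\varepsilon)w_y$ gives (11).

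If $y$ is dust, add unused agents of its type to $C_y$ until their total weight reaches $(1-2\varepsilon)w_y$. Each has weight at most $\varepsilon w_y$, so the total is at most $(1-\varepsilon)w_y$. By (9), the supply suffices. Comparing the last two parameters gives

$$\sum_{i\in C_y}p_i\le(1+\varepsilon)(1-\varepsilon)p_y\le p_y,\qquad |C_y|/G\le1/G'.$$

Since $p_y\le w_y<\varepsilon$, we have $q(C_y)\ge q_y\ge1-\varepsilon$, and (6) follows. Finally,

$$m(C_y)\ge(1-\varepsilon)\sum_{i\in C_y}m_i\ge(1-\varepsilon)(1-2\varepsilon)(m_y-\varepsilon w_y),$$

which implies (11) because $m_y\le w_y$.

**Welfare.** Call each system of bundles a block. Apply Lemma 7 to an optimal policy for $J'$. By (7), (11) and (10), each block supports a policy with at most $B'$ tests and welfare at least

$$(1-2\varepsilon)\bigl(\mathrm{OPT}(J')-12\varepsilon B'\bigr)\ge B'\bigl(\mathrm{OPT}(J)/B-17\varepsilon\bigr).$$

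If $B\le M$, then $TB'=B$, and the first bound follows. Choose $B_M\ge M$ to be at least $1/\varepsilon$ times every budget in the libraries used. If $B>B_M$, then $(1-2\varepsilon)B\le TB'\le(1-\varepsilon)B$, and the second bound follows.

**The algorithm.** Try every $j$ and every $J'\in\mathcal L(\delta_j)$. Make the deletions and build the bundles. Discard the attempt if agents run out or $TB'>B$.

Each block has boundedly many bundles and tests. So exhaustive search finds its best feasible policy in $\mathcal C$ on unions of bundles, together with that policy's exact welfare. Output the best attempt. ∎

### 4.4 General instances

Let $\Lambda$ be the maximum of $m\cdot\rho$ over $\rho\in[0,1]^n$ satisfying (1). By Lemma 6 with $b=B$, we have $\Lambda/e\le \mathrm{OPT}\le\Lambda$. The case $\Lambda=0$ is trivial. Otherwise scale the utilities so that $\Lambda=B$. Put $M_0=B_{1/\varepsilon}$.

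If $B\le M_0$, then every $m_i\le \mathrm{OPT}\le M_0$. Apply the first part of Proposition 8 with $M=M_0$.

If $B>M_0$, let $A=\{i:m_i>1/\varepsilon\}$. Then $|A|<\varepsilon B$, since otherwise individual tests would earn more than $B$. Test the members of $A$ individually. Apply the second part of Proposition 8 to $J-A$, with budget $B$ and $M=1/\varepsilon$. In total this uses at most $B$ tests, and (5) gives

$$\mathrm{OPT}(J-A)+\sum_{i\in A}m_i\ge \mathrm{OPT}(J).$$

In both cases the welfare is at least $\mathrm{OPT}-19\varepsilon B\ge(1-52\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

Again take $\varepsilon\le1/100$ with $1/\varepsilon$ an integer. Logarithms are binary, and constants in $O(\cdot)$ are absolute. Let $h$ be the binary entropy function, and put

$$H=\sum_i h(p_i),\qquad \mu=\sum_i p_i,\qquad \kappa(A)=\sum_{i\in A}\bigl(h(p_i)+3p_i\bigr).$$

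### 5.1 Three standard facts

**(a) Lower bounds.** On every run of a correct policy, each healthy agent lies in a negative test, and each infected agent is the only infected member of some test. Otherwise, changing that agent's state would change no outcome. Together with the source coding bound, this gives $T^*\ge\max\{1,\mu,H\}$. In particular $\kappa([n])\le4T^*$.

**(b) Monotonicity** (cf. Yao and Hwang [11]). Deleting agents or lowering their infection probabilities does not increase $T^*$. Deleted agents can be simulated.

To simulate higher probabilities, independently mark agents as artificially infected. Tests containing a marked agent need not be performed. By (a), this saves at least one test per marked agent, which pays for testing the marked agents individually.

**(c) The basic policy** (cf. [6]). Any set $A$ can be identified in polynomial time with at most $1+\kappa(A)$ expected tests, the first of which is on all of $A$.

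Order $A$ and test all unresolved agents. If the result is positive, locate the first infected agent by testing prefixes, and then repeat on the later agents, whose prior is unchanged. The search can follow a Gilbert–Moore tree [12], which is a comparison tree with expected depth at most the entropy of the target plus two. By the chain rule, these entropies have expected sum at most $\sum_{i\in A}h(p_i)$. Each infection costs at most three further tests in expectation.

### 5.2 Agents together with fair bits

Fix $d$. For $v=(n_1,\dots,n_d,b)\in\mathbb N^{d+1}$, consider the following auxiliary problem. There are $n_k$ agents with infection probability $(1-\varepsilon)^k$ for each $k\le d$, and an independent uniform string $Z\in\{0,1\}^b$. A query specifies a pool $S$ and an *arbitrary* set $A\subseteq\{0,1\}^b$. Its answer is positive exactly when $S$ contains an infected agent or $Z\in A$.

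Let $f(v)$ be the minimum expected number of queries needed to determine all states and $Z$. By simulation, $f$ is nondecreasing. Adding one agent or one bit increases $f$ by at most one. Write $|v|$ for the $\ell_1$ norm.

**Lemma 9.** For every $d$ and $\eta>0$ there is a $K$ such that every $v$ can be written as $v^1+\dots+v^r$, with all $v^t\in\mathbb N^{d+1}$, $|v^t|\le K$, and

$$\sum_t f(v^t)\le f(v)+2\eta|v|+K.$$

For fixed $d$ and $\eta$, the decomposition can be found in time polynomial in $|v|$.

*Proof.* The set of points $(v,f(v))/|v|$ with $v\ne0$ is bounded, so it contains a finite $\eta$-net in $\ell_1$. Let $K$ bound the norms of the vectors that generate the net.

Given $v\ne0$, take $v'$ generating a net point within $\eta$ of the point of $v$. Greedily remove $\lceil|v|/|v'|\rceil$ pieces from $v$, each coordinatewise at most $v'$. Their total cost is at most

$$\frac{|v|}{|v'|}f(v')+K\le f(v)+\eta|v|+K.$$

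What remains has norm at most $\eta|v|$. Split it into unit vectors. To find the decomposition, try every vector of the net and keep the cheapest result. ∎

### 5.3 An additive guarantee

**Proposition 10.** There are a constant $K_1=K_1(\varepsilon)$ and a polynomial-time error-free algorithm that uses at most $(1+O(\varepsilon))T^*+K_1$ tests in expectation.

*Proof.* **Rounding.** Round each $p_i$ down to the nearest power $p'_i=(1-\varepsilon)^k$, and call $k\ge1$ the *level* of $i$. Independently flag $i$ with probability $1-p'_i/p_i\le\varepsilon$. Leaving flagged agents out of all pools simulates the rounded instance exactly.

Afterwards, identify the flagged agents by the basic policy, at expected cost at most $1+4\varepsilon T^*$. By (b), rounding does not increase the optimum. So we may assume the instance is already rounded.

**Separating scales.** Put

$$b_k=\bigl\lfloor\log\bigl((1-\varepsilon)^{-k}k^{-3}\bigr)\bigr\rfloor,$$

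which grows linearly in $k$. Let $k_0=1$. Given $k_j$, let $K^{(j)}$ be the constant of Lemma 9 for $d=k_j$ and $\eta=\varepsilon(1-\varepsilon)^d$. Choose $k_{j+1}>k_j$ so that

$$\varepsilon b_k\ge\max\{K^{(j)},\log k\}\quad\text{and}\quad\varepsilon k^3\ge2^{K^{(j)}}\qquad\text{for all }k>k_{j+1}.\tag{12}$$

Among the first $1/\varepsilon$ bands of levels $(k_j,k_{j+1}]$, choose one whose agents have $\kappa=O(\varepsilon T^*)$. Constant-factor estimates of $\kappa$ suffice to find it. Write $d,\eta,K$ for the constants of this band. The *core* consists of the agents of level at most $d$.

For each $k>k_{j+1}$, divide level $k$ into *cells* of exactly $2^{b_k}$ agents, with fewer than $2^{b_k}$ left over. The leftovers have total $\kappa$ at most $\sum_k k^{-3}\,O(k)=O(1)$. Identify the band and the leftovers by the basic policy, at cost $O(\varepsilon T^*+1)$.

A cell of level $k$ contains between $k^{-3}/2$ and $k^{-3}$ infections in expectation. So it is positive with some probability $P\in[k^{-3}/4,k^{-3}]$. Given that it is positive, the expected number of infections after the first is at most $k^{-3}$.

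**Finding the positive cells.** Run the basic policy with each cell treated as one agent. Let $b$ be the sum of $b_k$ over the positive cells. Since $b_k\le\log(1/p_i)$ at level $k$, we have $\mathbb E b\le H\le T^*$.

By (12), each cell has $h(P)+3P=O(P\log k)=O(\varepsilon Pb_k)$. So this step costs at most $1+O(\varepsilon T^*)$.

Let $v=(n_1,\dots,n_d,b)$, where $n_k$ is the number of core agents of level $k$. Then

$$\eta\,\mathbb E|v|\le\varepsilon(\mu+\mathbb Eb)\le2\varepsilon T^*.\tag{13}$$

**A lower bound on the optimum.** Reveal to an optimal policy the states of all band agents and leftovers, the number of infections in each cell, and the contents of every cell with two or more infections.

What remains unknown is the core and, independently, one uniform location in each singly infected cell. These locations form a uniform string of some length $b'\le b$. Every test is a query of the auxiliary problem. Also $\mathbb E(b-b')\le\varepsilon\,\mathbb Eb$ by (12). Hence

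$$T^*\ge\mathbb E f(n_1,\dots,n_d,b')\ge\mathbb Ef(v)-\varepsilon T^*.\tag{14}$$

**Matching the lower bound.** Index the members of each positive cell by $\{0,1\}^{b_k}$, and decompose $v$ by Lemma 9. Give each piece its core agents.

Allocate bit positions to the pieces in order, taking all of a piece's bits from the unused positions of one positive cell. Move to the next cell when too few positions remain. If the cells run out, the remaining pieces receive no bits, which can only lower their cost. Total demand equals total supply, so every cell ends with fewer than $K$ unallocated positions.

Run an optimal query tree for each piece. To implement a query $(S,A)$, test $S$ together with those members of the piece's cell whose allocated index bits lie in $A$. If the cell has exactly one infection, this reproduces the auxiliary problem exactly.

We may assume each tree makes no query whose answer is already determined. It then has at most $2^K$ leaves, and so stops within $2^K$ queries on any sequence of answers.

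Read each unallocated bit with one test. This produces a candidate infected agent in each positive cell. Test the rest of that cell.

- If the result is negative, the candidate is the only infection in the cell, and all pieces attached to the cell were answered correctly.
- If the result is positive, the cell has at least two infections. Test the core agents of its attached pieces individually, and identify the cell by repeated binary search.

Thus the algorithm never errs.

The unallocated bits and the check cost at most $K\le\varepsilon b_k$ tests per positive cell. At most $b_k$ pieces are attached to a cell. So a cell with $z\ge2$ infections causes $O(2^Kb_k(z-1))$ tests, counting both the faulty runs and the repair. By (12), this is $O(\varepsilon b_k)$ in expectation per positive cell.

The total expected cost is therefore at most

$$\mathbb Ef(v)+2\eta\,\mathbb E|v|+K+O(\varepsilon T^*+1).$$

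Now apply (13) and (14), and take $K_1=\max_jK^{(j)}+O(1)$. ∎

### 5.4 Bounded optima

**Proposition 11.** For every $C\ge1$ there is a polynomial-time error-free algorithm that uses $T^*+O(\varepsilon)$ expected tests on all instances with $T^*\le C$.

*Proof.* Put $t=\lceil C/\varepsilon\rceil$. Choose $\delta\in(0,1)$ with $C/\log(1/\delta)\le\varepsilon/(t+1+C)$. Let $D=\{i:p_i<\delta\}$, let $H_D$ and $\mu_D$ be its entropy and mean number of infections, and let $E$ be the event that $D$ contains an infection. By (a), at most $C/\delta$ agents lie outside $D$, and

$$\Pr(E)\le\mu_D\le\frac{H}{\log(1/\delta)}\le\frac{\varepsilon}{t+1+C}\le\varepsilon^2.$$

If $D$ is empty, use exhaustive search. Otherwise merge $D$ into one agent. The resulting instance $\widehat J$ has bounded size, so we can solve it optimally. If $D$ is positive, continue with the basic policy on $D$, omitting its first test. The expected cost is at most

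$$T^*(\widehat J)+H_D+3\mu_D.\tag{15}$$

Let $\pi$ be optimal for $J$, and let $X$ be its number of tests. We build a policy for $\widehat J$ as follows. Run $\pi$, enlarging every pool that meets $D$ so that it contains all of $D$. Interrupt the run the first time that $\pi$ requests test number $t+1$, receives an impossible answer, or stops and declares a member of $D$ infected.

At the interruption, test $D$. If the result is negative, all answers were accurate, and we resume $\pi$. If it is positive, identify the agents outside $D$ afresh. By (b) and independence, this costs at most $C$ in expectation given $E$.

On $E$ the run is always interrupted, since by (a) declaring $D$ healthy requires a negative test that meets $D$. On the complement of $E$, it is interrupted only if $X>t$. So the policy is correct, and

$$T^*(\widehat J)\le\mathbb E[X\mathbf 1_{E^c}]+\Pr(X>t)+\Pr(E)(t+1+C)\le\mathbb E[X\mathbf 1_{E^c}]+2\varepsilon.$$

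The source coding bound, applied conditionally on $E$, gives

$$\mathbb E[X\mathbf 1_E]\ge H_D-h(\Pr(E))\ge H_D-O(\varepsilon).$$

Together these show that (15) is at most $T^*+O(\varepsilon)$. ∎

To finish, note that $T^*\le1+\kappa([n])\le5T^*$. So we can efficiently certify either that $T^*\ge K_1/\varepsilon$ or that $T^*\le10K_1/\varepsilon$. Use Proposition 10 in the first case and Proposition 11 in the second. Since $T^*\ge1$, the ratio is $1+O(\varepsilon)$.

All exhaustive searches have size bounded in terms of $\varepsilon$, so the exponent of the running time is absolute. Rescaling $\varepsilon$ proves Theorem 2. ∎

## 6. Proof of Corollary 4

Each scheme is one fixed program that reads a finite table depending only on $\varepsilon$. As in Levin's universal search, try the first $n$ binary strings as tables, and cut off each run after $|J|^{c+1}$ steps.

For welfare, every successful run returns a feasible policy and its exact value. Keep the best.

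For identification, finish each run by individually testing every agent whose state is not yet certified as in (a). Every table then defines an error-free policy with polynomially many tests. Estimate each policy's expected cost to within $1/n$ by simulation, with failure probability exponentially small in $|J|$, and use the best.

For every $\varepsilon$, once $n$ is large enough, the correct table is among those tried and is unaffected by the cutoff. So the worst-case ratio tends to one. ∎

## 7. What remains open

The first question is to bound $K$ effectively in Theorems 1 and 2.

The second is the exact worst-case value of $\mathrm{OPT}_{\rm dyn}/\mathrm{OPT}_{\rm stat}$, which lies between $4-2\sqrt2\approx1.17$ and $5/3$. The lower bound comes from tuning the three-agent example of [2]. Take $B=2$, $G=3$ and $p=\sqrt2-1$. Give the agents $(q_i,m_i)=(1,1/p)$, $(1-p,1)$ and $(\zeta,1)$, and let $\zeta\to0$.

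An adaptive policy can test $\{1,2\}$, followed by $\{3\}$ after a negative result and $\{1\}$ after a positive one. It earns $1/p+2-p$. Every single pool is worth at most $1/p$, and a pool containing agent 3 is worth at most $1+o(1)$. So a static allocation earns at most $1/p+1+o(1)$, whether or not it tests agent 3. The ratio of these two values tends to $4-2\sqrt2$.

## References

1. S. Finster, M. González Amador, E. Lock, F. Marmolejo-Cossío, E. Micha, A. D. Procaccia. Welfare-maximizing pooled testing. arXiv:2206.10660.
2. E. Lock, N. Lopez, F. Marmolejo-Cossío, J. R. Tello Ayala, D. C. Parkes. Dynamic welfare-maximizing pooled testing. arXiv:2601.22419.
3. M. Sobel, P. A. Groll. Group testing to eliminate efficiently all defectives in a binomial sample. *Bell System Technical Journal* 38, 1959.
4. T. Li, C. L. Chan, W. Huang, T. Kaced, S. Jaggi. Group testing with prior statistics. *ISIT*, 2014.
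5. T. Kealy, O. Johnson, R. Piechocki. The capacity of non-identical adaptive group testing. *Allerton Conference*, 2014.
6. M. Doger, S. Ulukus. Group testing with non-identical infection probabilities. arXiv:2108.12418.
7. L. Lovász. *Large Networks and Graph Limits*, Chapter 19. AMS, 2012.
8. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.
9. A. Ageev, M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization* 8, 2004.
10. L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. *American Journal of Mathematics* 35, 1913.
11. Y. C. Yao, F. K. Hwang. A fundamental monotonicity in group testing. *SIAM Journal on Discrete Mathematics* 1, 1988.
12. E. N. Gilbert, E. F. Moore. Variable-length binary encodings. *Bell System Technical Journal* 38, 1959.
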